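\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Erdos}{Erd\H{o}s}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Forbidden Sidon sets from the diagonal of a Latin square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a half-page proof that $\{1,2,4,8,13\}$ lies in no finite perfect
difference set.

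This theorem of Alexeev and Mixon refutes a conjecture of \Erdos{}. Their proof
follows Hall and Baer through polarities of projective planes, with separate
theories for odd and even order. We observe instead that deleting any one or two
elements from a perfect difference set leaves the symbols of a symmetric Latin
square. One can always arrange for this square to have odd order, which forces
its diagonal entries to be distinct. The numbers $1,2,4,8,13$ make two of them
equal.
\end{abstract}

\section{Introduction}\label{section:intro}

The reader who already knows the problem can turn to Section~\ref{section:direct},
which contains the whole proof and relies on no outside result.

A set of integers is a \emph{Sidon set} if no nonzero integer is a difference of
two of its elements in more than one way. Perfect difference sets are the
extreme case of this property in a group.

\begin{definition}\label{def:pds}
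A subset $B$ of an abelian group is a \emph{perfect difference set} if each
nonzero group element equals $d-c$ for exactly one pair $(d,c)\in B\times B$.
A set $A$ of integers \emph{extends to a perfect difference set modulo $v>0$} if
its elements are distinct modulo~$v$ and their residues all belong to some
perfect difference set in $\bbZ/v\bbZ$.
\end{definition}

\begin{remark}
The distinctness requirement is the convention of~\cite{AM}, and it is needed:
modulo~$3$, the set $\{1,2,4,8,13\}$ collapses to the perfect difference set
$\{1,2\}$.
\end{remark}

Singer~\cite{Singer} constructed a perfect difference set modulo $q^2+q+1$ for
every prime power~$q$. With a view to building dense infinite Sidon sets,
\Erdos{} asked many times whether such sets can be made to contain prescribed
elements; see~\cite{AM} for the history.

\begin{conjecture}[\Erdos{}]\label{conjecture:707}
For each finite Sidon set $A$, there is some $v>0$ such that $A$ extends to a
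perfect difference set modulo~$v$.
\end{conjecture}

In~\cite{Er80}, he offered \$1000 for settling the version in which
$v=p^2+p+1$ with $p$ prime. Alexeev and Mixon gave a counterexample to that
version:

\begin{restatable}[Theorem~8 in~\cite{AM}]{theorem}{theoremprime}\label{theorem:prime}
There is no prime $p$ for which the Sidon set $\{1,2,4,8\}$ extends to a perfect
difference set modulo $p^2+p+1$.
\end{restatable}

Their main theorem adds one element and removes all restrictions on the modulus:

\begin{restatable}[Theorem~9 in~\cite{AM}]{theorem}{theoremmain}\label{theorem:main}
There is no $v>0$ for which the Sidon set $\{1,2,4,8,13\}$ extends to a perfect
difference set modulo~$v$.
\end{restatable}

They also discovered that Hall had published a counterexample in 1947, long
before the conjecture was made:

\begin{restatable}[Hall~\cite{Hall}]{theorem}{theoremhall}\label{theorem:hall}
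There is no $v>0$ for which the Sidon set $\{-8,-6,0,1,4\}$ extends to a perfect
difference set modulo~$v$.
\end{restatable}

Alexeev and Mixon prove Theorem~\ref{theorem:prime} directly, by an argument with
involutions that applies when the difference set has even size. For
Theorems~\ref{theorem:main} and~\ref{theorem:hall}, they follow Hall: they build a
projective plane, equip it with a polarity, count its absolute points, and then
prove six propositions of Baer (see~\cite{Baer}) to locate these points in planes
of odd and of even order.

We obtain all three theorems from one short lemma. Its proof rests on the fact
that an involution of a set of odd size has a fixed point.
Section~\ref{section:direct} proves the lemma and Theorem~\ref{theorem:main}, and
Section~\ref{section:others} deduces the other two theorems.
Section~\ref{section:discussion} explains which ingredients are borrowed and where
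the savings come from. Section~\ref{section:future} closes with a question.

\section*{Acknowledgments}

The theorems belong to Hall and to Alexeev and Mixon; only the proof is offered as
new. Its closest predecessor is the direct proof of Theorem~\ref{theorem:prime}
in~\cite[Section~3]{AM}, from which we take the involution.

\section{A direct proof for every modulus}\label{section:direct}

Let $B$ be a perfect difference set in a finite abelian group. We use the Sidon
property of $B$ in its usual additive form.

\begin{observation}\label{obs:sums}
If $w,x,y,z\in B$ and $w+x=y+z$, then $w\in\{y,z\}$.
\end{observation}
\begin{proof}
If $w\ne y$, then $w-y=z-x$ is nonzero, so $(w,y)=(z,x)$.
\end{proof}

\begin{lemma}\label{lemma:square}
Fix $s,t\in B$, possibly equal, and put $C=B\setminus\{s,t\}$.
\begin{itemize}
\item[(i)] For any $a,b\in C$, there is exactly one $c\in C$, denoted $a\circ b$,
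such that
\begin{equation}\label{eq:triple}
a+b+c-s-t\in B.
\end{equation}
\item[(ii)] If $\abs{C}$ is odd, then the map $a\mapsto a\circ a$ is injective
on~$C$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Observation~\ref{obs:sums}, the element $a+b-s-t$ is nonzero, so it equals
$d-c$ for exactly one pair $(d,c)\in B\times B$. Hence exactly one $c\in B$
satisfies~\eqref{eq:triple}. If $c=s$, then $t+d=a+b$, which gives $t\in\{a,b\}$,
contrary to $a,b\in C$. Likewise $c\ne t$, so $c\in C$.

(ii) Condition~\eqref{eq:triple} is symmetric in $a,b,c$. Hence for each
$c\in C$, the map $a\mapsto a\circ c$ is an involution of~$C$. As $\abs{C}$ is
odd, it has a fixed point~$a$, and by symmetry again, $a\circ c=a$ means
$a\circ a=c$. Thus $a\mapsto a\circ a$ maps the finite set $C$ onto itself, so it
is injective.
\end{proof}

\theoremmain*
\begin{proof}
Suppose that $1,2,4,8,13$ are distinct elements of a perfect difference set
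$B\subseteq\bbZ/v\bbZ$. One of $B\setminus\{1\}$ and $B\setminus\{1,4\}$ has odd
size. Apply Lemma~\ref{lemma:square} to that set, taking $(s,t)=(1,1)$ or $(1,4)$,
respectively:
\[
\begin{array}{llll}
(s,t)=(1,1)\colon & 2+2+2-1-1=4, & 4+4+2-1-1=8,
  & \text{so }\ 2\circ2=2=4\circ4;\\[3pt]
(s,t)=(1,4)\colon & 2+2+2-1-4=1, & 8+8+2-1-4=13,
  & \text{so }\ 2\circ2=2=8\circ8.
\end{array}
\]
Either line contradicts Lemma~\ref{lemma:square}(ii).
\end{proof}

\section{The other two counterexamples}\label{section:others}

The first line of the last display does not involve $13$, and this already solves
the prize version of the problem.

\theoremprime*
\begin{proof}
Suppose $B$ is such an extension. Counting differences gives
$\abs{B}(\abs{B}-1)=p^2+p$, so $\abs{B}=p+1$. Since $\abs{B}\ge4$, the prime $p$ is
odd, and so $B\setminus\{1\}$ has odd size. With $(s,t)=(1,1)$, we again have
$2\circ2=2=4\circ4$, contradicting Lemma~\ref{lemma:square}(ii).
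\end{proof}

Hall's example needs only a different choice of elements to delete.

\theoremhall*
\begin{proof}
Suppose $B$ is such an extension. One of $B\setminus\{0\}$ and
$B\setminus\{-8,4\}$ has odd size. For $(s,t)=(0,0)$, the identities
\[
1+1+(-8)-0-0=-6,\qquad 4+4+(-8)-0-0=0
\]
give $1\circ1=-8=4\circ4$. For $(s,t)=(-8,4)$, the identities
\[
(-6)+(-6)+0-(-8)-4=-8,\qquad 0+0+0-(-8)-4=4
\]
give $(-6)\circ(-6)=0=0\circ0$. Either conclusion contradicts
Lemma~\ref{lemma:square}(ii).
\end{proof}

\section{Discussion of earlier arguments}\label{section:discussion}

Nothing in this section is needed for the proofs above.

The multiplication table of $\circ$ is a symmetric Latin square; see
Figure~\ref{figure:squares}. In these terms, Lemma~\ref{lemma:square}(ii) is the
folklore fact that a symmetric Latin square of odd order has every symbol on its
diagonal. This is the only step that uses finiteness. Some step must use it,
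because every finite Sidon set lies in a perfect difference set
in~$\bbZ$~\cite[Theorem~3.1]{Hall}.

\begin{figure}[ht]
\[
\begin{array}{c|ccc}
\circ & 5 & 15 & 17\\ \hline
5  & \mathbf{15} & 5 & 17\\
15 & 5 & \mathbf{17} & 15\\
17 & 17 & 15 & \mathbf{5}
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
\circ & 2 & 5 & 15 & 17\\ \hline
2  & \mathbf{15} & 17 & 2 & 5\\
5  & 17 & \mathbf{15} & 5 & 2\\
15 & 2 & 5 & \mathbf{15} & 17\\
17 & 5 & 2 & 17 & \mathbf{15}
\end{array}
\]
\caption{Two squares from the perfect difference set $\{1,2,5,15,17\}$
modulo~$21$. On the left, $(s,t)=(1,2)$; the order is odd and the diagonal entries
are distinct. On the right, $(s,t)=(1,1)$; the order is even and the diagonal is
constant.}
\label{figure:squares}
\end{figure}

Our involution $a\mapsto a\circ c$ is the restriction to $C$ of the map called
$f_{s+t-c}$ in~\cite[Section~3]{AM}, which is in turn an arithmetic form of Baer's
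pairing of the points on a line~\cite{Baer}. Alexeev and Mixon also follow their
parity argument with a pigeonhole step. We depart from them in two ways.
\begin{itemize}
\item[1.] We index the involutions so that a single symmetric
condition~\eqref{eq:triple} describes them all. The diagonal map
$a\mapsto a\circ a$ is then available from the start. There is no need to select
fixed points and prove the selections distinct, to divide by~$2$, or to know
anything about~$v$.
\item[2.] We may delete either one element or two, so the parity of $\abs{C}$ is
ours to choose. The separate theory for planes of even order therefore disappears,
and all that remains of the case distinction is two lines of arithmetic.
\end{itemize}
One could also dispose of even order by quoting Hall's multiplier
theorem~\cite{Hall}, which makes $2B$ a translate of $B$ in that case. That
theorem needs its own proof, however, and it leaves odd order to a second argument.

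The square has a classical geometric meaning as well. In the plane whose lines
are the translates of~$B$, the set $-B$ is an oval; see Jungnickel and
Vedder~\cite{JV}. The chord through $-a$ and $-b$ (the tangent, if $a=b$) is
$B-a-b$, and it meets the line $B-s-t$ at the point $(a\circ b)-s-t$. Read this
way, Lemma~\ref{lemma:square}(ii) is an instance of Qvist's parity count for the
tangents of an oval~\cite{Qvist}. Thus the underlying combinatorics is old. What
we have not seen before is the formulation~\eqref{eq:triple} and its use to treat
both parities at once.

\section{Future directions}\label{section:future}

Lemma~\ref{lemma:square} holds in every finite abelian group, and it rules out any
set that exhibits a repeated diagonal entry both for some choice with $s=t$ and for
some choice with $s\ne t$. Alexeev and Mixon ask for the smallest forbidden Sidon
sets, and Niu~\cite{Niu} gives computational evidence that $\{0,1,3,11\}$ and
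$\{0,1,4,11\}$ are forbidden. (We also recall a MathOverflow post by Peter M\"uller
about the first of these, which we have not been able to consult.) We make no claim
about these two sets. Can they be excluded by looking beyond the diagonal of the
square?

\end{document}
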